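\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cI{\mathcal I}
\def\cE{\mathcal E}
\def\1{{\bf 1}}
\def\be{{\bf e}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\la{\lessapprox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\begin{document}
\title[Three Piatetski-Shapiro primes]{Vinogradov's theorem with Piatetski-Shapiro primes of exponent below $1.18$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piatetski-Shapiro prime, ternary Goldbach problem, transference principle, Harman's sieve, decoupling}
\subjclass[2020]{Primary 11P32; Secondary 11L07, 11N36}

\begin{abstract}
We show that every large odd integer is a sum of three primes $p_i=\lfloor n_i^{c_i}\rfloor$ whenever $c_1,c_2,c_3\in(1,1.18)$. The previous limit, due to Sun, Du and Pan, was $41/35=1.1714\ldots$. If two exponents stay below $41/35$, the third may be any number in $(1,89/75)$. In particular there are infinitely many primes $\lfloor n^c\rfloor$ for $1<c<89/75=1.1866\ldots$, which extends the range of Rivat and Wu. The proofs use new type I and type II estimates, and a transference argument in which the pseudorandom weight may be negative.
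\end{abstract}
\maketitle

\section{Introduction}

For non-integral $c>1$ put $\N^c=\{\lfloor n^c\rfloor:n\in\N\}$, and let $\pi_c(x)$ count the primes of $\N^c$ up to $x^c$. Piatetski-Shapiro \cite{PS53} showed that $\pi_c(x)\sim x/(c\log x)$ for $c<12/11$. After work of many authors, including Heath-Brown \cite{HB83} and Rivat and Sargos \cite{RS01}, this is known for $c<1.1612\ldots$ \cite{GGL25}. Rivat and Wu \cite{RW01} obtained the lower bound $\pi_c(x)\gg x/\log x$ for $c<243/205=1.1853\ldots$. (To our knowledge, slightly larger exponents, still below $1.186$, have been announced in preprints of R.~Li.)

Let $R(N)$ be the number of solutions of
$$N=p_1+p_2+p_3,\qquad p_i\in\N^{c_i}\text{ prime}.$$
Balog and Friedlander \cite{BF92} proved that $R(N)>0$ for all large odd $N$ when each $c_i<21/20$. Kumchev \cite{K97} reached $53/50$ with an asymptotic formula, and Jia \cite{Ji95} reached $16/15$ without one. Sun, Du and Pan \cite{SDP} brought restriction estimates and the transference principle to the problem. They obtained an asymptotic formula for $c_i<73/64$, since extended to $569/498$ by Lu, Guo and Guo \cite{LGG25}, and they proved that $R(N)>0$ for $c_i<41/35$. They expected $20/17$ to be difficult and $1.18$ to need a new idea. Our main result reaches the latter value.

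\begin{theorem}\label{main}
Let $c_1,c_2,c_3\in(1,59/50)$. For every sufficiently large odd $N$,
$$R(N)\gg\frac{N^{1/c_1+1/c_2+1/c_3-1}}{\log^3N}.$$
\end{theorem}

One of the three exponents can be taken beyond the range of Rivat and Wu.

\begin{theorem}\label{mixed}
For $1<c<89/75$ we have $\pi_c(x)\gg x/\log x$. If $c_1,c_2\in(1,41/35)$ and $c_3\in(1,89/75)$, then $R(N)>0$ for every sufficiently large odd $N$.
\end{theorem}

There are three new ingredients. To describe them, let $\gamma=1/c$ and consider integers of size $X$.

First, we lengthen Heath-Brown's type II range $[X^{1-\gamma},X^{5\gamma-4}]$. At $c=1.18$ its upper end moves from $X^{0.237}$ to $X^{0.256}$. We combine a bound for a localized additive energy of the numbers $hn^\gamma$ with a $42$nd moment estimate that follows from decoupling \cite{BDG16}. Additive energy also enters the large value estimates of Guth and Maynard \cite{GM24}, and related mean values with a fractional power were studied by Poulias \cite{Po21}.

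Second, we prove a type I estimate of level $X^{(7\gamma-5)/2}$ that is uniform in a linear twist. The level from \cite{BF92} used in \cite{SDP} is $X^{4\gamma-3}$. As in \cite{BF92,K97,LGG25} we begin with differencing and Poisson summation. We then difference again, in a two-dimensional lattice that absorbs the twist.

Third, we relax the transference principle of Matom\"aki, Maynard and Shao \cite{MMS17}. The pseudorandom weight only has to lie above the lower bound sieve, and not above the primes. It may therefore take negative values, which reduces its mean.

\begin{Rem}
One would like Theorem \ref{main} in the whole range where $\N^c$ is known to contain infinitely many primes, and ultimately far beyond it. We have not achieved this. The case of three equal exponents in $[59/50,89/75)$ remains open, because our two sieve constants cease to satisfy $3\alpha^->\alpha^+$ shortly after $c=1.18$.
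\end{Rem}

If a null set of exponents is allowed, a short argument gives much more.

\begin{theorem}\label{ae}
The conclusion of Theorem \ref{main} holds for almost all $(c_1,c_2,c_3)\in(1,4/3)^3$.
\end{theorem}

\section{Notation}

We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$ and $[N]=\{1,\dots,N\}$. The distance from $t$ to $\Z$ is $\|t\|$, and $n\sim N$ means $N<n\le2N$. The indicator function of the primes is $\rho$. An integer is \emph{$z$-rough} if it has no prime factor below $z$. For finitely supported $f$ on $\Z$ we put $\widehat f(\theta)=\sum_nf(n)e(n\theta)$, and $*$ is additive convolution.

Until Section \ref{almost} we fix
$$\frac{89}{14}\le\tau\le\frac{41}6,\qquad 1<c<\frac\tau{\tau-1}.$$
The values $\tau=89/14$, $59/9$, $41/6$ correspond to $c<89/75$, $59/50$, $41/35$. For large $X$ and small $\epsilon>0$ put
$$\gamma=1/c,\quad s=\tau-6,\quad Y=X^{1/\tau},\quad z=Y^s,\quad H=X^{1-\gamma+\epsilon},$$
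\begin{equation}\label{ab}
a=\min\Big\{\frac{27+21s}{24},\frac{21+21s}{20}\Big\},\qquad b=\frac{27+21s}{23},\qquad y=\tau-\frac92 .
\end{equation}
Then $1+s\le a\le b$ and $3/2\le b<2$. We write $A\la B$ if $A\ll X^{C\epsilon}B$ for some absolute constant $C$. Since $1-\gamma<1/\tau$, a quantity that is $\la X(H/Y)^{1/2}$ is $O(X^{1-\eta})$ once $\epsilon$ is small enough. Here and below $\eta$ is a positive constant that may change from line to line. Implied constants may depend on $c,\tau,\epsilon$.

Let $W$ be the product of the primes up to $\frac1{10}\log\log X$. In Sections \ref{outline}, \ref{restr} and \ref{fourier} we put $N=\lfloor X/W\rfloor-1$, and $l$ denotes an integer in $(X,X+W]$ coprime to $W$. A function $u$ on $(X,2X]$ gives rise to
$$u_l(n)=\frac{\phi(W)\log X}{W}\,u(Wn+l)\,\1_{[N]}(n).$$
All estimates are uniform in $l$.

\section{Outline}\label{outline}

In this section we state the restriction estimate and the properties of our sieve weights, and deduce Theorems \ref{main} and \ref{mixed}.

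Fix a smooth $\psi\ge0$ supported in $(0,1/2)$ with integral $1$. For $n\sim X$ set
$$\nu(n)=X^{1-\gamma}\sum_{k\in\Z}\psi\big(X^{1-\gamma}(k-n^\gamma)\big).$$
For $\gamma\ge3/4$ we have $(n+1)^\gamma-n^\gamma>\frac12X^{\gamma-1}$, and therefore
\begin{equation}\label{nusupp}
0\le\nu(n)\ll X^{1-\gamma}\1_{\N^c}(n).
\end{equation}
Poisson summation gives
\begin{equation}\label{nuexp}
\nu(n)=1+\sum_{1\le|h|\le H}c_he(hn^\gamma)+O(X^{-10}),\qquad|c_h|\le1 .
\end{equation}

\begin{theorem}\label{res}
The function $f=(\rho\nu)_l$ satisfies $\sum_nf(n)\ll N$, and $\int_\T|\widehat f|^q\ll N^{q-1}$ for some fixed $q\in(2,3)$.
\end{theorem}

\begin{theorem}\label{weights}
Let $\rho^0$ be the indicator function of the squarefree $z$-rough integers.
\begin{enumerate}[(i)]
\item The Fourier transforms of $(\rho^0\nu)_l$ and $\rho^0_l$ differ by $O(X^{1-\eta})$, uniformly on $\T$.
\item If $\tau=89/14$, then $\sum_{n\sim X}\rho(n)\nu(n)\gg X/\log X$.
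\item If $\tau=59/9$ or $41/6$, there are real functions $w,v$ on $(X,2X]$ with $v\ge0$ and $\rho\ge w-v$, and constants $\alpha^\pm>0$, such that
$$\widehat{(w\nu)_l}(\theta)=\alpha^+\widehat\1_{[N]}(\theta)+o(N),\qquad\sum_{n\in P}(v\nu)_l(n)=(\alpha^+-\alpha^-)|P|+o(N),$$
uniformly for $\theta\in\T$ and for progressions $P\subset[N]$ of bounded difference.
\item We have $\alpha^-/\alpha^+>1/3$ if $\tau=59/9$, and $\alpha^-/\alpha^+>1/2$ if $\tau=41/6$.
\end{enumerate}
\end{theorem}

We need \cite[Proposition 3.1]{MMS17} only for bounded functions, where its majorant and restriction hypotheses hold trivially.

\begin{proposition}\label{MMS}
For each $\kappa>1/3$ there is $\eta_0>0$ with the following property. If $g_1,g_2,g_3:[N]\to[0,1]$ have mean at least $\kappa$ on every progression in $[N]$ of length at least $\eta_0N$, then $g_1*g_2*g_3(n)\gg_\kappa N^2$ for $N/2\le n\le N$.
\end{proposition}

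We pass to bounded functions by Green's smoothing over a Bohr set \cite{G05}, followed by a truncation.

\begin{lemma}\label{model}
Fix $\delta\in(0,1/10)$ and let $f=(\rho\nu)_l$. There is $g\ge0$ supported in $[-\delta N,(1+\delta)N]$ with
$$\widehat g(0)=\widehat f(0),\qquad|\widehat g|\le|\widehat f|,\qquad\|\widehat f-\widehat g\|_\infty\ll\delta N.$$
If $\tau=59/9$ or $41/6$ and $X$ is large, then $g'=\min(1,g/\alpha^+)\1_{[N]}$ satisfies
$$\sum_{n\in P}g'(n)\ge\frac{\alpha^-}{\alpha^+}|P|-3\delta N$$
for all progressions $P\subset[N]$ of bounded difference.
\end{lemma}

\begin{proof}
Take a maximal $1/N$-spaced set of points $\theta_r$ with $|\widehat f(\theta_r)|\ge\delta N$. The derivative of $\widehat f$ is $O(N^2)$, so by Theorem \ref{res} there are $O_\delta(1)$ such points. By the pigeonhole principle, the set
$$B=\{1\le t\le\delta N:\|t\theta_r\|\le\delta\text{ for all }r\}$$
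has $\gg_\delta N$ elements. Let $\beta$ be the distribution of $t-t'$ for independent uniform $t,t'\in B$, and put $g=f*\beta$. Then $0\le\widehat\beta\le1$, and $\widehat\beta=1-O(\delta)$ wherever $|\widehat f|\ge\delta N$. This gives the first assertions.

Since $\|\widehat\beta\|_1=1/|B|$, Theorem \ref{weights}(iii) gives $(w\nu)_l*\beta(n)=\alpha^++o(1)$ for $\delta N<n<(1-\delta)N$. For these $n$ we have $g\ge\alpha^+-V-o(1)$, where $V=(v\nu)_l*\beta$. As $V\ge0$, it follows that $g'\ge1-V/\alpha^+-o(1)$. Finally $\sum_{n\in P}V(n)\le(\alpha^+-\alpha^-)|P|+o(N)$, by Theorem \ref{weights}(iii) for the translates of $P$.
\end{proof}

Given three exponents $c_i$ and residues $l_i$, let $f_i,g_i,g_i'$ be the corresponding functions. Replacing one factor at a time and using H\"older's inequality and Theorem \ref{res}, we get, for some $q<3$,
\begin{equation}\label{count}
f_1*f_2*f_3(n)=g_1*g_2*g_3(n)+O(\delta^{3-q}N^2).
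\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n_0$ be large and odd. Take $\tau=59/9$ and $X=4n_0/15$. By the Chinese remainder theorem there are $\gg\phi(W)^3/W$ triples $(l_1,l_2,l_3)$ with sum congruent to $n_0$ modulo $W$. For each of them
\begin{equation}\label{target}
n=(n_0-l_1-l_2-l_3)/W
\end{equation}
equals $(3/4+o(1))N$. Fix $\kappa\in(1/3,\alpha^-/\alpha^+)$. For all small $\delta$, Lemma \ref{model} and Proposition \ref{MMS} give $g_1*g_2*g_3(n)\gg N^2$, with a constant independent of $\delta$. Taking $\delta$ small in \eqref{count}, we obtain $f_1*f_2*f_3(n)\gg N^2$. Now use \eqref{nusupp} and sum over the triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The first claim follows from Theorem \ref{weights}(ii) and \eqref{nusupp}. For the second, take $X=2n_0/9$, with $\tau=41/6$ for $c_1,c_2$ and $\tau=89/14$ for $c_3$. By Theorem \ref{weights}(ii) we can choose $l_3$ with $\sum g_3=\sum f_3\gg N$. We then choose $l_1,l_2$ so that \eqref{target} is an integer. It equals $(3/2+o(1))N$.

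For $0.3N\le m\le1.7N$, the $t$ with $t,m-t\in[N]$ form an interval of length at least $N/4$. Sum the inequality $g_1'(t)g_2'(m-t)\ge g_1'(t)+g_2'(m-t)-1$ over this interval. Since $\alpha^-/\alpha^+>1/2$, we get $g_1*g_2(m)\gg N$ for small $\delta$. Hence $g_1*g_2*g_3(n)\gg N^2$, and \eqref{count} finishes the proof.
\end{proof}

Section \ref{restr} deduces Theorem \ref{res} from Theorem \ref{weights}(i). Section \ref{types} contains the exponential sum estimates, and Sections \ref{lower}--\ref{fourier} prove Theorem \ref{weights}. Theorem \ref{ae} is proved in Section \ref{almost}.

\section{Restriction estimates}\label{restr}

As in \cite{SDP}, we follow Bourgain's method \cite{B89} with two different majorants. We use the restriction theorem of Green and Tao \cite[Propositions 3.1 and 4.2]{GT06}. Since $z>X^{1/20}$, their enveloping sieve majorizes a constant multiple of $\rho^0_l$. Hence for $p>2$ and all complex $a_n$,
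\begin{equation}\label{GT}
\Big\|\sum_na_n\rho^0_l(n)e(n\theta)\Big\|_p\ll_pN^{1/2-1/p}\Big(\sum_n|a_n|^2\rho^0_l(n)\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{res}]
An upper bound sieve gives $\sum\rho^0_l\ll N$, so $\sum f\ll N$ by Theorem \ref{weights}(i). Let $E=\{\theta:|\widehat f(\theta)|>\delta N\}$ have measure $\mu$, and put
$$P(n)=\int_E\frac{\overline{\widehat f(\theta)}}{|\widehat f(\theta)|}e(n\theta)\,d\theta.$$
Then $\delta N\mu\le\sum f|P|$. If $F\ge f$ and $F_0$ is any function on $[N]$, Cauchy's inequality gives
\begin{equation}\label{tomas}
\delta^2N\mu^2\ll\sum_nF(n)|P(n)|^2\le\sum_nF_0(n)|P(n)|^2+\mu^2\|\widehat F-\widehat F_0\|_\infty .
\end{equation}

For $\delta\ge\log^{-2}X$ take $F=(\rho^0\nu)_l$ and $F_0=\rho^0_l$. The last term of \eqref{tomas} is negligible. The dual of \eqref{GT} with $p=5/2$ bounds the other by $O(N^{1/5}\mu^{6/5})$. Thus
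\begin{equation}\label{level}
\mu\ll\delta^{-5/2}N^{-1}.
\end{equation}
For $1/Y\le\delta<\log^{-2}X$ take $F=\nu_l$ and $F_0=1_l$. By \eqref{nuexp} and the second derivative test \cite[Theorem 2.2]{GK91},
$$\|\widehat F-\widehat F_0\|_\infty\la HX^{1/2}\le XY^{-2-s/2},$$
so the last term is again negligible. By Bessel's inequality the other is at most $\mu\log X$, and \eqref{level} follows once more.

Summing \eqref{level} dyadically, the set where $|\widehat f|>N/Y$ contributes $O(N^{q-1})$ to $\int|\widehat f|^q$ for any $q>5/2$. By Parseval's identity and \eqref{nusupp}, its complement contributes $\ll(N/Y)^{q-2}NX^{1-\gamma}\log X$. This is $O(N^{q-1})$ when $q$ is close to $3$.
\end{proof}

\section{Type I and II information}\label{types}

\begin{proposition}\label{info}
Let $\cI\subset(X,2X]$ be an interval, let $\theta\in[0,1)$, and let $A_m,B_n\ll X^\epsilon$. Then
$$\sum_{\substack{mn\in\cI\\m\sim M}}A_mB_n\big(\nu(mn)-1\big)e(\theta mn)\ll X^{1-\eta}$$
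in each of the following cases:
\begin{enumerate}[(i)]
\item $B_n=1$ and $M\le Y^{\tau-7/2}$;
\item $Y\ll M\ll Y^a$;
\item $\theta=0$ and $Y\ll M\ll Y^b$;
\item $\theta=0$, and either $Y^3\ll M\ll Y^{3+s}$, or $B_n=1$ and $M\le Y^3$.
\end{enumerate}
\end{proposition}

By \eqref{nuexp} and conjugation, it is enough to prove
\begin{equation}\label{goal}
S=\sum_{1\le h\le H}c_h\sum_{m,n}A_mB_ne\big(h(mn)^\gamma+\theta mn\big)\la X(H/Y)^{1/2}
\end{equation}
for coefficients of modulus at most $1$. In the type II cases, Perron's formula (see \cite[Chapters 2 and 3]{Ha07}) lets us replace the condition $mn\in\cI$ by $n\sim N$, where $MN\asymp X$. Throughout this section $\Omega\ge0$ is a fixed smooth function, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/2,2]$.

\subsection{Known estimates}

We freely use two standard facts about a finite family of points in $\R^k$ and a box centred at $0$. The number of pairs of points whose difference lies in the box is comparable to the mean square of the associated exponential sum over the dual box. Translating the box increases this number by at most a constant factor.

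\begin{lemma}\label{tools}
\begin{enumerate}[(i)]
\item The inequality $|n_1^\gamma+n_2^\gamma-n_3^\gamma-n_4^\gamma|\le\Delta N^\gamma$ has $\ll N^\epsilon(N^2+\Delta N^4)$ solutions with $n_i\sim N$.
\item For fixed $\alpha\beta\ne0$, the inequality $|(h/h')^\alpha-(k/k')^\beta|\le\Delta$ has $\ll H_1K\log(2+H_1K)+\Delta H_1^2K^2$ solutions with $h,h'\sim H_1$ and $k,k'\sim K$.
\item If the $x_i$ lie in an interval of length $U$, the $y_j$ lie in an interval of length $V$, and $|A_i|,|B_j|\le1$, then
$$\Big|\sum_{i,j}A_iB_je(x_iy_j)\Big|^2\ll(1+UV)\,\#\{|x_i-x_{i'}|\le V^{-1}\}\,\#\{|y_j-y_{j'}|\le U^{-1}\}.$$
\item If $\theta=0$ and $F=H_1X^\gamma$, the terms of $S$ with $h\sim H_1$ contribute
$$\la H_1X\Big(\Big(\frac F{H_1MN^2}\Big)^{1/4}+(H_1M)^{-1/4}+N^{-1/2}+F^{-1/2}\Big).$$
If $B_n=1$, the second term may be omitted, and $n\asymp N$ may run over an interval depending on $m$.
\item Let $\Gamma$ be a fixed smooth curve in $\R^6$, defined on a compact interval, with $\det(\Gamma',\dots,\Gamma^{(6)})\neq0$. For $1/L$-spaced points $t_j$, the mean of $|\sum_je({\bf x}\cdot\Gamma(t_j))|^{42}$ over a ball of radius $L^6$ is $O(L^{21+\epsilon})$.
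\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iv) are due to Robert and Sargos \cite[Theorems 1--3]{RoS06}. Part (ii) and the double large sieve (iii) are \cite[Lemma 1 and Proposition 1]{FI89}. Part (v) is the decoupling theorem \cite{BDG16}, in the form for curves with torsion given in \cite[Section 3.3]{GLYZ21}.
\end{proof}

Case (iv) of Proposition \ref{info} follows at once from Lemma \ref{tools}(iv). Indeed $F\la X$, so the bound there is $\la X(H/Y)^{3/4}$.

\subsection{Type II sums}

Put $x_n=(n/N)^\gamma$ for $n\sim N$. Splitting $h$ dyadically in Lemma \ref{tools}(ii) gives, for $H'\ll Y$,
\begin{equation}\label{pairs}
\#\{1\le h_i\le H',\ n_i\sim N:|h_1x_{n_1}-h_2x_{n_2}|\le U\}\la H'N+H'N^2U.
\end{equation}

\begin{lemma}\label{energy}
Let $Y\le N\le Y^2$ and $J=Y^2/N$. Let $\cE$ count the tuples with $1\le h_i\le Y$ and $n_i\sim N$ $(1\le i\le4)$ for which $h_1x_{n_1}-h_2x_{n_2}$ and $h_3x_{n_3}-h_4x_{n_4}$ both lie in $[-J,J]$ and differ by at most $N^{-2}$. Then
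$$\cE\la N^4+Y^6.$$
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Fej\'er kernel of order $\lceil2Y\rceil$, and let $\Lambda(u)=\max(0,1-2|u|)$. The Fourier transform of $\Lambda$ is nonnegative, and is $\gg1$ on $[-1,1]$. Put
$$\Psi(v)=\int\Big|\sum_{n\sim N}\big(\mathcal K((v+u/J)x_n)-1\big)\Big|^2\Lambda(u)\,du,$$
and write $\E$ for the mean over $v$ with weight $\Lambda(v/N^2)$. The function $\Psi$ is an exponential sum with nonnegative coefficients. Each difference $h_1x_{n_1}-h_2x_{n_2}\in[-J,J]$ with $1\le h_i\le Y$ occurs in it with weight $\gg1$. Hence $\cE\ll\E\Psi^2$. Also $\E\Psi\la YN$ by \eqref{pairs}.

We have $0\le\mathcal K(t)\ll\min(Y,Y^{-1}\|t\|^{-2})$ and $1\le J\le Y$. Treating $\|t\|\le2/J$ and $\|t\|>2/J$ separately, we find that
$$\Big(\int\mathcal K(t+ux_n/J)^2\Lambda(u)\,du\Big)^{1/2}\ll\frac{(JY)^{1/2}}{1+J^2\|t\|^2}\ll\Big(\frac YJ\Big)^{1/2}\sum_{h\in\Z}e^{-|h|/J}e(ht).$$
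The last sum is a Poisson kernel. Minkowski's inequality now gives
$$\Psi(v)\ll\frac YJ\big(N^2+D(v)^2\big),\qquad D(v)=\sum_{h\ge1}e^{-h/J}\Big|\sum_{n\sim N}e(hvx_n)\Big|.$$
By Lemma \ref{tools}(i), $\E D^4\la J^4N^2$. Separating the cases $D\le N$ and $D>N$, we conclude that
$$\E\Psi^2\ll\frac YJN^2\,\E\Psi+\frac{Y^2}{J^2}\,\E D^4\la\frac{Y^2N^3}J+Y^2J^2N^2=N^4+Y^6.\qedhere$$
\end{proof}

\begin{lemma}\label{moment}
Let $G(x,\beta)=\sum_m\Omega(m/M)e\big(x(m/M)^\gamma+\beta m\big)$. Uniformly in $\beta$,
\begin{equation}\label{point}
G(x,\beta)\ll|x|^{1/2}+M(1+|x|)^{-1/2}.
\end{equation}
Moreover, for $Y\le M\le T\le X^2$,
\begin{equation}\label{42}
\sum_{\substack{j\in\Z\\M/2\le|j|\le2T}}\ \sup_{j\le x\le j+1}|G(x,\beta)|^{42}\la T^{21}+T^{16}M^6 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the second derivative test. For the second, the supremum over a unit interval is bounded by a constant times the integral of $|G|^{42}+|\partial_xG|^{42}$ over it. The derivative $\partial_xG$ is a sum of the same shape with another smooth weight. By conjugation it therefore suffices to bound $\int_U^{2U}|G|^{42}dx$ for $M\ll U\ll T$ and $0\le\beta<1$.

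Put $L=U/M$ and $\xi=-\gamma/(1-\gamma)$. Poisson summation and stationary phase give
$$G(x,\beta)=\frac M{x^{1/2}}\sum_{\ell\in\Z}\Omega_1\Big(\frac{M(\ell-\beta)}x\Big)e\big(u\,t_\ell^{\,\xi}\big)+O(1),\qquad t_\ell=\frac{\ell-\beta}L .$$
Here $u=CU(x/U)^{1/(1-\gamma)}$ with a constant $C>0$, and $\Omega_1$ is smooth with compact support in $(0,\infty)$. We separate the variables in $\Omega_1$ by Mellin inversion and integrate with respect to $u$. This gives
$$\int_U^{2U}|G|^{42}dx\ll(M^2/U)^{21}(U+L^6)\,\mathcal N+U,$$
where $\mathcal N$ counts the solutions of
$$\Big|\sum_{i\le21}\big(t_{\ell_i}^{\,\xi}-t_{\ell_i'}^{\,\xi}\big)\Big|\le L^{-6},\qquad t_{\ell_i},t_{\ell_i'}\asymp1.$$
The vector $\big(\sum_i(\ell_i^j-\ell_i'^{\,j})\big)_{1\le j\le5}$ takes $O(L^{15})$ values. Up to a constant factor, each value accounts for no more solutions than the value $0$. The value $0$ accounts for $\la L^{21}$ solutions, by Lemma \ref{tools}(v) for the curve $(t,\dots,t^5,t^\xi)$, which is admissible because $\xi<0$. Thus $\mathcal N\la L^{36}$, and the integral is $\la U^{21}+U^{16}M^6$.
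\end{proof}

\begin{proof}[Proof of Proposition \ref{info}(ii) and (iii)]
Rename the variables so that $n\sim N$ is the short one. Put $Q=N/Y$, $F=(MN)^\gamma$ and $T=FH/Q$, so that $M\le T\la MY$. Following Heath-Brown \cite{HB83}, we sort the numbers $hx_n$ into $O(Q)$ intervals of length $H/Q$ and apply Cauchy's inequality. This gives
$$|S|^2\ll\frac XY\,\Sigma,\qquad\Sigma=\sum_{|x|\le T}\big|G\big(x,\theta(n_1-n_2)\big)\big|.$$
The sum is over $h_1,h_2,n_1,n_2$, with $x=F(h_1x_{n_1}-h_2x_{n_2})$. By \eqref{pairs} it has $\la H^2NY$ terms. We must show that $\Sigma\la HX$.

By \eqref{pairs} and \eqref{point}, the terms with $|x|\le M$ contribute
$$\la M\big(HN+HN^2M^{1/2}/F\big)\ll HX,$$
since $NM^{1/2}\ll Y^{1+\tau/2}\ll F$. If $M\ge Y^5$, the other terms contribute $\la H^2NY(MY)^{1/2}\ll HX$, again by \eqref{point}.

Suppose that $M<Y^5$. Group the remaining terms according to $\lfloor x\rfloor$, and also according to $n_1-n_2$ if $\theta\ne0$. Let $\iota=0$ if $\theta=0$, and $\iota=1$ otherwise. The sizes $r$ of the groups satisfy $\sum r\la H^2NY$. They also satisfy $\sum r^2\le\cE$, because $H/Q\le J$ and $F\ge N^2$. By H\"older's inequality, \eqref{42} and Lemma \ref{energy}, these terms contribute
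\begin{align*}
&\la(H^2NY)^{20/21}\,\cE^{1/42}\,\big(N^\iota(MY)^{21}\big)^{1/42}\\
&\la HX\Big(\Big(\frac{Y^5}M\Big)^{21}N^\iota\Big(\frac{N^2}{Y^6}+\frac1{N^2}\Big)\Big)^{1/42}.
\end{align*}
With $N=Y^t$, this is $\la HX$ provided that
$$21(t-1-s)+\iota t+\max(2t-6,-2t)\le0.$$
The left side increases with $t$. By \eqref{ab}, it vanishes at $t=a$ when $\iota=1$, and at $t=b$ when $\iota=0$.
\end{proof}

\subsection{Type I sums}

Write $\Delta_\be g(\bv)=g(\bv+\be)-g(\bv)$. Put
$$\varphi(t_1,t_2)=t_1^\alpha t_2^\beta,\qquad\alpha=\frac1{2-2\gamma},\qquad\beta=\frac12-\alpha .$$

\begin{lemma}\label{sublevel}
Let $t_1,t_2$ range over a fixed compact interval in $(0,\infty)$, and let $\be,\bw\in\R^2$ be nonzero and sufficiently short. For each $t_1$, the $t_2$ with $|\Delta_\be\Delta_\bw\varphi(t_1,t_2)|\le\sigma$ lie in $O(1)$ intervals of length $O(\sigma/(|\be||\bw|))$.
\end{lemma}

\begin{proof}
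We claim that $t_2\mapsto\partial_\be\partial_\bw\varphi(t_1,t_2)$ has no multiple zero. Up to a nonvanishing factor, it is the polynomial
$$Ae_1w_1t^2+B(e_1w_2+e_2w_1)t+Ce_2w_2$$
in $t=t_2/t_1$, where $A=\alpha(\alpha-1)$, $B=\alpha\beta$ and $C=\beta(\beta-1)$. We have $AC>0$ and $B^2-AC=-\alpha\beta/2>0$. Hence the discriminant is a positive definite quadratic form in $e_1w_2$ and $e_2w_1$. If both of these vanish, the polynomial is a nonzero monomial. This proves the claim.

Now let $g=\Delta_\be\Delta_\bw\varphi/(|\be||\bw|)$, as a function of $t_2$. By the claim, compactness and Taylor's formula, $|g|+|g'|\gg1$ and $g',g''\ll1$. We can therefore split the range into $O(1)$ intervals, on each of which $|g|\gg1$ or $|g'|\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{info}(i)]
Put $N=X/M\ge Y^{7/2}$. If $M\le Y^2$, the second derivative test in $n$ gives $S\la HMX^{1/2}+HX^{1-\gamma/2}\ll XH/Y$. So assume that $M>Y^2$.

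\emph{Step 1: the first differencing.} By completion, we may replace the condition $mn\in\cI$ by a weight $\Omega(n/N)e(\theta'n)$, at the cost of a factor $\log X$. We then apply Cauchy's inequality in $h,m$, and van der Corput's inequality in $n$ with shifts $2d$, $|d|<Y^2$. This gives
\begin{equation}\label{step1}
|S|^2\la\frac{HX}{Y^2}(HX+\Xi),\qquad\Xi=\sum_{h\sim H_1}\Big|\sum_{d\sim D}C_d\,\mathcal S(h,d)\Big|,
\end{equation}
for some $H_1\le H$, $D\le Y^2$ and $|C_d|\le1$. Here
$$\mathcal S(h,d)=\sum_{m,n}\Omega\Big(\frac mM\Big)\Omega\Big(\frac{n+d}N\Big)\Omega\Big(\frac{n-d}N\Big)e\Big(hm^\gamma\big((n+d)^\gamma-(n-d)^\gamma\big)+2\theta dm\Big).$$
It suffices to show that $\Xi\la XY$.

\emph{Step 2: Poisson summation.} Put
$$T=H_1DX^\gamma/N,\qquad L=T/M,\qquad K=T/N.$$
Then $T\gg Y$ and $L\la D$. Apply Poisson summation in $m$ and $n$, with dual variables $\lambda\in\Z-2\theta d$ and $k\in\Z$. Write $\tilde h=h/H_1$, $\tilde k=k/K$, $\tilde d=d/D$ and $\tilde\lambda=\lambda/L$. With $m=Mt_1$ and $n=Nt_2$, the phase of the resulting integral is $T$ times
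$$2\gamma\tilde h\tilde d\,t_1^\gamma t_2^{\gamma-1}-\tilde\lambda t_1+\tilde kt_2+O\big((D/N)^2\big),$$
and the error estimate also holds after differentiation. Integration by parts shows that only $\tilde\lambda,\tilde k\asymp1$ matter. For these, the main part has a unique critical point. It is nondegenerate, and the critical value is $C\tilde h^\alpha\tilde k^{1/2}\varphi(\tilde d,\tilde\lambda)$ with a constant $C>0$. The implicit function theorem and stationary phase \cite[Section 7.7]{Ho83} give
\begin{equation}\label{dual}
\mathcal S(h,d)=\frac XT\sum_{\lambda,k}\Omega_2\,e\Big(y_{h,k}\,\varphi(\tilde d,\tilde\lambda)+\frac{TD^2}{N^2}\Phi\Big)+O(1+L^{-1}),
\end{equation}
where $y_{h,k}=CT\tilde h^\alpha\tilde k^{1/2}$. Here $\Omega_2$ and $\Phi$ are smooth functions of $(\tilde h,\tilde k,\tilde d,\tilde\lambda)$ with bounded derivatives, and $\Omega_2$ is supported where $\tilde\lambda,\tilde k\asymp1$. The error term contributes $O(Y^4)$ to $\Xi$.

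Put $Z=DH_1L/(NY)$. Estimating \eqref{dual} trivially gives
$$\Xi\ll DH_1(T+M)+Y^4\ll(Z+1)XY.$$
We may thus assume that $Z>X^\epsilon$, and that $K\gg1$, since otherwise the sum is empty. Note that
\begin{equation}\label{Z}
Z\le\frac{LY^2}N\le\frac L{Y^{3/2}}\la Y^{1/2}.
\end{equation}
In particular $Z^2=o(\min(D,L))$.

The point $\bv=(d,\lambda)$ runs over a lattice $\mathcal L$, the image of $\Z^2$ under a bounded shear. This is now the only role of $\theta$. Write $\tilde\bv=(d/D,\lambda/L)$, and similarly for other vectors. Let $z_{h,k}(\bv)$ be $C_d$ times the summand in \eqref{dual}. It remains to prove that
\begin{equation}\label{A}
\mathcal A=\frac1{H_1KDL}\sum_{h,k}\Big|\sum_{\bv\in\mathcal L}z_{h,k}(\bv)\Big|\la\frac1Z.
\end{equation}

\emph{Step 3: differencing in the lattice.} Van der Corput's inequality in $\mathcal L$ gives
$$\mathcal A^2\ll\frac1{Z^2}+\frac1{Z^2}\sum_{\substack{\be\in\mathcal L\\0<|\be|\le Z}}\mathcal A_\be,$$
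where $\mathcal A_\be$ is defined like $\mathcal A$, with $z_{h,k}(\bv+\be)\overline{z_{h,k}(\bv)}$ in place of $z_{h,k}(\bv)$.

Split the range of $\bv$ into $O(DL/Z^4)$ squares of side $Z^2$. On a square with centre $\bv_0$, subtract from $TD^2N^{-2}\Delta_{\tilde\be}\Phi$ its value at $\bv_0$. As a function of $\tilde h$, $\tilde k$ and $(\bv-\bv_0)/Z^2$, the remainder and all its derivatives are
$$\la\frac{TD^2}{N^2}\cdot\frac{Z^3}{L^2}=\frac{MD^2Z^3}{N^2L}\la\frac{XY^{7/2}}{N^3}\le Y^{\tau-7},$$
by \eqref{Z}. Since $\tau<7$, they are bounded. A Fourier expansion therefore separates $(h,k)$ from $\bv$ in this factor, and in the factors $\Omega_2$, at bounded cost.

On each square we are left with a bilinear form with phase $y_{h,k}\Delta_{\tilde\be}\varphi(\tilde\bv)$. The numbers $\Delta_{\tilde\be}\varphi(\tilde\bv)$ lie in an interval of length $\la Z^3/L^2$, and by \eqref{Z}
$$\frac{TZ^3}{L^2}=H_1K\,\frac{Z^2D}{LY}\la H_1K.$$
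By Lemma \ref{tools}(ii) and (iii), the square of the bilinear form is thus $\la(H_1K)^2$ times the number of pairs of points of the square at which the values of $\Delta_{\tilde\be}\varphi$ differ by at most $1/T$. Cauchy's inequality over the squares yields
$$\mathcal A_\be^2\la\frac1{DLZ^4}\,\#\big\{\bv,\bw\in\mathcal L:|\bw|\ll Z^2,\ |\Delta_{\tilde\be}\Delta_{\tilde\bw}\varphi(\tilde\bv)|\le1/T\big\},$$
where both coordinates of $\tilde\bv$ are $\asymp1$.

\emph{Step 4: counting.} The terms with $\bw=0$ contribute $O(Z^{-4})$. For $\bw\ne0$, Lemma \ref{sublevel} and $L\la D$ show that there are $\la D\big(1+LD^2/(T|\be||\bw|)\big)$ points $\bv$. Summing over $\bw$ and $\be$, we obtain
$$\mathcal A^4\la\frac1{Z^4}+\frac1L+\frac{D^2}{TZ^3}.$$
By \eqref{Z} we have $Z^4\la Y^{3/2}Z\le L$ and $D^2Z/T\le Y^6/X\le1$. This proves \eqref{A}, and with \eqref{step1} it proves \eqref{goal}.
\end{proof}

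\section{Lower bound sieve}\label{lower}

A \emph{sieve weight} is a function $u$ supported on the squarefree $z$-rough integers in $(X,2X]$ of the following kind. Its value at $p_1\cdots p_k$, where $p_1<\dots<p_k$, depends only on $k$ and on how the subproducts of the $p_i$ compare with $Y,Y^a,Y^b,Y^y$ and $Y^3$. By the prime number theorem, the limit
$$I(u)=\lim_{X\to\infty}\frac{\log X}X\sum_{n\sim X}u(n)$$
exists. We call it the \emph{mass} of $u$, and use the same word for sets.

We say that $u$ is \emph{uniform} if
$$\sum_{n\in\cI}u(n)(\nu(n)-1)e(n\theta)\ll X^{1-\eta}$$
for all intervals $\cI\subset(X,2X]$ and all $\theta$. We say that $u$ is \emph{regular} if this holds for $\theta=0$ and, in case $\tau\ge13/2$, continues to hold when $n$ is restricted to a residue class of modulus at most $\log X$. Uniform functions are regular. An integer is \emph{good} if it has a divisor in $[Y,Y^b]$, or is a product of two factors that are both at least $Y^3$. Otherwise it is \emph{bad}.

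\begin{lemma}\label{sieve}
\begin{enumerate}[(i)]
\item A sieve weight supported on good integers is regular. One supported on integers with a divisor in $[Y,Y^a]$ is uniform.
\item If $\lambda_m$ is bounded and supported on $m<Y^3$, then $\rho^0(n)\sum_{m\mid n}\lambda_m$ is regular.
\item If $\lambda_r,\lambda_m'$ are bounded and supported on $r<Y$ and $m\le Y^y$, then $\rho^0(n)\sum_{rm\mid n}\lambda_r\lambda'_m$ is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the weight into $O(1)$ pieces, on each of which a fixed subproduct lies in a type II range of Proposition \ref{info}. Perron's formula removes the $O(1)$ cross conditions. A congruence is handled by splitting both variables into residue classes.

In (ii) and (iii) we may drop the condition that $n$ be squarefree, because
$$\sum_{p\ge z}\ \sum_{n\sim X,\ p^2\mid n}(\nu(n)+1)\ll X^{1-\eta}.$$
This follows from Proposition \ref{info}(i) for $p\le Y^{5/4}$, and from $\nu\ll Y$ for larger $p$.

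We now argue as in \cite[Theorem 3.1]{Ha07}. In (iii) we may take $r,m$ to be $z$-rough. We detect the roughness of $n/(rm)$ by summing $\mu(d)$ over its divisors $d=q_1\cdots q_t$, with primes $z>q_1>\dots>q_t$. The terms with $rd<Y$ have $rdm\le Y^{\tau-7/2}$, so Proposition \ref{info}(i) applies. For the other terms, let $j$ be least with $rq_1\cdots q_j\ge Y$. This product is at most $Yz\le Y^a$, so Proposition \ref{info}(ii) applies once the cross condition $q_{j+1}<q_j$ is removed.

For (ii), compare $md$ with $Y^3$ in the same way and use Proposition \ref{info}(iv). When $\tau\ge13/2$, the type I sums are also covered by Proposition \ref{info}(i), which allows a congruence condition.
\end{proof}

Taking $r=m=1$ in (iii) shows that $\rho^0$ is uniform. Detecting the class modulo $W$ by additive characters, we obtain Theorem \ref{weights}(i).

Our minorant is a corrected truncation of the M\"obius sum; compare the constructions of Ford and Maynard \cite{FM24}. Call a prime \emph{small} if it is less than $Y$, and let $k=k(n)$ be the number of small prime factors of $n$. Put
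$$\mathcal M(n)=\sum_{d\mid n,\ d<Y^3}\mu(d),\qquad\rho^-(n)=\rho^0(n)\1_{n\text{ bad}}\Big(\mathcal M(n)-4\binom k3\Big).$$
By Lemma \ref{sieve}(i) and (ii), $\rho^-$ is regular. Every prime factor of a bad integer is either small or exceeds $Y^b$. Call the latter \emph{large}, and let $k'$ be their number.

\begin{lemma}\label{cases}
We have $\rho^-=1$ on primes. On composite numbers $\rho^-$ vanishes, except possibly in the following cases.
\begin{enumerate}[(a)]
\item $(k,k')=(0,3)$. Then $\rho^-=-2$.
\item $(k,k')=(1,2)$, and both large primes are below $Y^3$. Then $\rho^-=-2$.
\item $(k,k')=(3,1)$, $(4,1)$, $(5,1)$ or $(7,0)$, and any two small prime factors have product exceeding $Y^b$. Then $0\le-\rho^-\le4$, $18$, $40$ or $160$ respectively.
\end{enumerate}
In particular $\rho^-\le\rho$.
\end{lemma}

\begin{proof}
Let $n$ be bad, squarefree and $z$-rough. For each $d\mid n$, exactly one of $d$ and $n/d$ is below $Y^3$. Hence $\mathcal M(n)=0$ when $k+k'$ is even. Two large primes have product above $Y^3$, so $k'\le3$.

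Suppose that $k\le2$, so that $k'\ge1$. If $k'=1$, then $d<Y^3$ exactly when $d$ has no large prime factor, and $\mathcal M=\1_{k=0}$. If $k'=3$, then $d<Y^3$ exactly when $d$ has at most one large prime factor, and $\mathcal M=-2\cdot\1_{k=0}$. If $(k,k')=(1,2)$, then $\mathcal M=-2$ when all three primes are below $Y^3$, and $\mathcal M=0$ otherwise.

Suppose that $k\ge3$. Let $Y^{x_1}<Y^{x_2}<Y^{x_3}$ be the least prime factors, so that $1/3<x_i<1$. No subsum of the $x_i$ lies in $[1,3/2]$. If $x_1+x_2<1$, we find successively that $x_1<1/2$, $x_1+x_2+x_3>3/2$, $x_2+x_3>3/2$ and $x_3>3/4$. Then $1<x_1+x_3<3/2$, a contradiction. So any two small prime factors have product above $Y^b$, and consequently $k'+\lfloor k/2\rfloor\le3$. As $n>Y^6$, this leaves the pairs in (c) and the pair $(3,2)$.

For $(3,2)$, the divisors below $Y^3$ are those with no large prime, and those with one large and at most one small prime. Thus $\mathcal M=-2(1-3)=4$ and $\rho^-=0$. For $(4,1)$ we have $\mathcal M=-2$ if the large prime is below $Y^3$, and $\mathcal M=0$ otherwise. For $(7,0)$ we have $\mathcal M=1-7+21-35=-20$.
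\end{proof}

To compute masses we use Buchstab's function $\omega$, extended by $0$ below $1$ (see \cite[Chapter 1]{Ha07}). A prime factor $Y^x$ contributes $dx/x$, and a $Y^t$-rough cofactor of size $Y^u$ contributes $(\tau/t)\,\omega(u/t)$. Recall that $1/u\le\omega(u)\le\max(1/u,0.57)$ for $u\ge1$. For $2\le u\le4$ we have $u\omega(u)=1+\log(u-1)+\mathcal J(u)$, where
$$\mathcal J(u)=\int_2^{\max(2,u-1)}\frac{\log(t-1)}t\,dt .$$
The products of three primes exceeding $Y^b$, good or bad, have mass $I_1$, and the integers in (b) have mass at most $I_2$, where
$$I_1=\mathcal J(\tau/b),\qquad I_2=\int_s^1\frac\tau{x(\tau-x)}\log\frac3{3+s-x}\,dx .$$

For (c) we use, for $1<t<2$ and $k\ge2$, the bound
\begin{equation}\label{sigma}
\int_{\substack{x_1<\dots<x_k<1\\x_1+x_2>t}}\frac{dx_1\cdots dx_k}{x_1\cdots x_k}\le\sigma_k(t):=\frac t{t-1}\cdot\frac{\log^k(2/t)}{k!}.
\end{equation}
Indeed, the part with $x_1\ge t/2$ equals $\log^k(2/t)/k!$. The substitution $x_1\mapsto t-x_1$ bounds the rest by $1/(t-1)$ times as much.

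When $k\ge5$ we have $-\rho^-\le40\binom k5$. The cofactor of five small primes is $Y^{1/2}$-rough and exceeds $Y$, so it contributes at most $1.14\tau<8$. Case (c) therefore costs at most
$$I_3=\frac{4\tau}{\tau-3}\sigma_3(b)+\frac{18\tau}{\tau-4}\sigma_4(b)+320\,\sigma_5(b).$$
Evaluating these elementary expressions gives the following upper bounds.
$$\begin{array}{c|c|ccc}
\tau&b&I_1&I_2&I_3\\\hline
89/14&3/2&0.205&0.113&0.148\\
59/9&116/69&0.125&0.048&0.022\\
41/6&89/46&0.052&0.006&0.001
\end{array}$$
For $\tau=89/14$ we get $I(\rho^-)\ge1-2I_1-2I_2-I_3>0.2$. Since $\rho^-$ is regular, $\rho\ge\rho^-$ and $\nu\ge0$, this proves Theorem \ref{weights}(ii).

\section{Upper bound sieve}\label{upper}

Now let $\tau=59/9$ or $41/6$. Then $s>1/2$, $y>2$ and $2y<\tau<4b$. Let $j=j(n)$ be the number of prime factors of $n$ in $[Y,Y^y]$. Put $w(n)=0$ if $n$ has a divisor in $[Y,Y^a]$, and otherwise put
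$$w(n)=\rho^0(n)\Big((1-k)(1-j)+\binom k2\Big).$$
By Lemma \ref{sieve}(i) and (iii), $w$ is uniform. The bracket equals $1-j$ for $k=0$, and equals $(k-1)j+\binom{k-1}2\ge0$ for $k\ge1$.

We claim that $w\ge\rho^-$ on bad integers. This is clear if $k\ge1$. If $k=0$, then $w=1$ on primes, $w\ge0$ on products of two primes, and $w\ge-2$ on products of three primes. The claim follows from Lemma \ref{cases}. Define
$$\rho^*=\min(w,\rho^-),\qquad v=w-\rho^*,\qquad\alpha^+=I(w),\qquad\alpha^-=I(\rho^*).$$
Then $v\ge0$ and $w-v\le\rho$. By the claim, $\rho^*-\rho^-$ is supported on good integers. Hence $\rho^*$ and $v$ are regular.

The weight $w$ is negative only when $k=0$ and $j\ge2$. In that case $-w$ counts the prime factors up to $Y^y$ other than the least one. So the negative part of $w$, restricted to integers with least prime factor in $(Y^a,Y^t]$, has mass
$$B(t)=\int_a^t\int_{x_1}^y\omega\Big(\frac{\tau-x_1-x_2}{x_1}\Big)\frac{\tau\,dx_2\,dx_1}{x_1^2x_2}.$$
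If $w(n)<0$ and the least prime factor exceeds $Y^b$, then $n$ has three prime factors and $\rho^*(n)\ge-2$. Such $n$ are already counted in $I_1$. Therefore
\begin{equation}\label{alphaminus}
\alpha^-\ge1-2I_1-2I_2-I_3-B(b).
\end{equation}
The bounds for $\omega$ give
$$B(b)\le\frac{\tau\big(\log^2(y/a)-\log^2(y/b)\big)}{2(\tau-b-y)},$$
since $0.57(\tau-b-y)<a$ for both values of $\tau$. For $\tau=59/9$ we have $3y<\tau$, and so also
$$B(y)\ge\frac{\tau\log^2(y/a)}{2(\tau-2a)}.$$

It remains to bound the mass of $w$ on integers with $k\ge2$. On the support of $w$, any two small prime factors have product above $Y^a$, because $s>1/2$. In particular $j\le2$ when $k\ge4$. Thus $w=j$ for $k=2$, $w=2j+1$ for $k=3$, and $w\le9\binom k4$ for $k\ge4$.

For $k=2$, the cofactor of the two small primes and a prime counted by $j$ exceeds $Y^{5/2}$, and contributes at most $2\tau/5$. For $k=3$ we use $\omega\le1$. The cofactor of four small primes contributes at most $8$, as before. By \eqref{sigma} the mass is at most
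$$I_4=\frac{2\tau}5\log\frac ya\cdot\sigma_2(a)+\frac\tau a\Big(1+2\log\frac ya\Big)\sigma_3(a)+72\,\sigma_4(a).$$
Hence
\begin{equation}\label{alphaplus}
\alpha^+\le\frac\tau y\,\omega\Big(\frac\tau y\Big)-B(y)+I_4 .
\end{equation}
Numerically we have the following.
$$\begin{array}{c|cc|cccc}
\tau&a&y&B(b)&B(y)&(\tau/y)\omega(\tau/y)&I_4\\\hline
59/9&29/18&37/18&<0.023&>0.058&<1.792&<0.084\\
41/6&89/48&7/3&<0.024&\ge0&<1.657&<0.006
\end{array}$$
For $\tau=59/9$, \eqref{alphaminus} and \eqref{alphaplus} give $\alpha^->0.609$ and $\alpha^+<1.818<3\alpha^-$. For $\tau=41/6$ they give $\alpha^->0.859$ and $\alpha^+<1.663<2\alpha^-$. Since $\alpha^+\ge\alpha^->0$, this proves Theorem \ref{weights}(iv).

\section{Fourier transform of the sieve weights}\label{fourier}

Since $w$ is uniform and $v$ is regular, we may delete the factor $\nu$ in Theorem \ref{weights}(iii). That statement then follows from the next lemma, which is a standard computation; compare \cite[Section 7]{SDP}.

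\begin{lemma}
Let $u$ be a sieve weight. Then $\widehat{u_l}=I(u)\widehat\1_{[N]}+o(N)$ uniformly on $\T$, and $\sum_{n\in P}u_l(n)=I(u)|P|+o(N)$ for progressions $P\subset[N]$ of bounded difference.
\end{lemma}

\begin{proof}
Apply the Siegel--Walfisz theorem to the largest prime factor, and Mertens' theorem to the others. This gives a function $U(t)=(I(u)+o(1))/\log X$ on $(X,2X]$ such that
\begin{equation}\label{SW}
\sum_{\substack{n\in\cI\\n\equiv r\bmod q}}u(n)=\frac1{\phi(q)}\int_\cI U(t)\,dt+O_A\Big(\frac X{\log^AX}\Big)
\end{equation}
for $(r,q)=1$ and $q\le\log^AX$. The second assertion follows, because $\phi(Wd)=d\phi(W)$ for bounded $d$.

Let $B$ be a large constant. Suppose first that $\theta=r/q+\beta$ with $(r,q)=1$, $q\le\log^BX$ and $|\beta|\le X^{-1}\log^BX$. By \eqref{SW} and partial summation,
$$\widehat{u_l}(\theta)=\frac{\phi(W)\log X}{\phi(Wq)}\sum_{\substack{m\bmod q\\(Wm+l,q)=1}}e\Big(\frac{rm}q\Big)\int_0^NU(Wt+l)e(\beta t)\,dt+o(N).$$
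For $q=1$ this is the required formula. The sum over $m$ has modulus at most $1$, and vanishes unless $(q,W)=1$. So for $q>1$ both $\widehat{u_l}(\theta)$ and $\widehat\1_{[N]}(\theta)$ are $o(N)$.

For all other $\theta$, both transforms are again $o(N)$ by Vinogradov's minor arc estimates \cite[Chapter 13]{IK04}. The primes are covered directly. After removing cross conditions, the composite numbers give bilinear sums in which both variables are at least $z$.
\end{proof}

This completes the proof of Theorem \ref{weights}, and hence of Theorems \ref{main} and \ref{mixed}.

\section{Almost all exponents}\label{almost}

Averaging over the exponent in this subject goes back at least to Leitmann and Wolke \cite{LW75}.

\begin{proof}[Proof of Theorem \ref{ae}]
Fix $\gamma_0\in(3/4,1)$, and now put $H=X^{1-\gamma_0+\epsilon}$. For $\gamma\in[\gamma_0,1)$ write $\nu_\gamma$ for $\nu$; both \eqref{nusupp} and \eqref{nuexp} remain valid. Let
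$$S(\theta)=\sum_{p\sim X}e(p\theta),\qquad S_\gamma(\theta)=\sum_{p\sim X}\nu_\gamma(p)e(p\theta).$$
By \eqref{nusupp}, both have squared $L^2$ norm $O(XH)$.

For $p\ne p'$, the derivative of $p^\gamma-p'^\gamma$ with respect to $\gamma$ is monotonic and has modulus $\gg|p-p'|/H$. For $1\le|h|\le H$, the first derivative test therefore gives
$$\int_{\gamma_0}^1\Big|\sum_{p\sim X}e(hp^\gamma+p\theta)\Big|^2d\gamma\la\frac{XH}{|h|}.$$
By \eqref{nuexp} and Minkowski's inequality, it follows that
\begin{equation}\label{variance}
\int_{\gamma_0}^1|S_\gamma(\theta)-S(\theta)|^2d\gamma\la XH^2
\end{equation}
uniformly in $\theta$.

The difference $S_{\gamma_1}S_{\gamma_2}S_{\gamma_3}-S^3$ is a sum of three terms $(S_{\gamma_i}-S)AB$, where $A$ and $B$ do not depend on $\gamma_i$. The $L^1$ norm of such a term is at most $\|(S_{\gamma_i}-S)A\|_2\|B\|_2$. Hence \eqref{variance} gives
$$\int_{[\gamma_0,1)^3}\|S_{\gamma_1}S_{\gamma_2}S_{\gamma_3}-S^3\|_1^2\,d\gamma_1\,d\gamma_2\,d\gamma_3\la X^3H^4,$$
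which is $O(X^{4-\eta})$ for small $\epsilon$.

Let $X$ run through the powers of $5/4$. By the Borel--Cantelli lemma, for almost all triples this $L^1$ norm is $O(X^{2-\eta/4})$. Every large odd $N$ lies in $[4X,5X]$ for some such $X$, and Vinogradov's theorem gives $\int_\T S(\theta)^3e(-N\theta)\,d\theta\gg X^2/\log^3X$. The same lower bound then holds with $S_{\gamma_1}S_{\gamma_2}S_{\gamma_3}$ in place of $S^3$. Now apply \eqref{nusupp}, and let $\gamma_0$ tend to $3/4$ along a sequence.
\end{proof}

\end{document}
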